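# The integral cohomology groups and the characteristic rank of oriented Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral cohomology groups of every oriented real Grassmannian by an explicit recursion, and decide exactly which of them contain an element of order 4. We also settle the characteristic rank conjecture of Matszangosz and Wendt. It holds outside two infinite families, where it is off by one.

## 1. Introduction

Let $G(n,k)$ be the Grassmannian of $k$-planes in $\mathbb R^n$, and let $\widetilde G(n,k)$ be its double cover of oriented planes. Put $l=n-k$, $\mathbb F=\mathbb F_2$ and $A(n,k)=H^*(G(n,k);\mathbb F)$. The Gysin sequence is
$$0\to\operatorname{coker}w_1\to H^*(\widetilde G(n,k);\mathbb F)\to\ker w_1\to0 .$$
The *characteristic rank* $\operatorname{crk}(n,k)$ is the largest degree up to which Stiefel–Whitney classes of the tautological bundle generate $H^*(\widetilde G(n,k);\mathbb F)$. It equals $\kappa(n,k)-1$, where $\kappa(n,k)$ is the least degree in which $\ker w_1\neq0$.

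### Previous results

Ozawa [O] expressed the mod 2 Betti numbers through ranks of combinatorially defined matrices. The characteristic rank is known for $k\le4$ [Kb, KR, PPR, PR].

For $k\geq5$, $t\ge 5$ and $2^{t-1}<n\le2^t$, Matszangosz and Wendt [MW1] conjectured
$$\operatorname{crk}(n,k)=\min\bigl(2^t-2,\ k(n-2^{t-1})+2^{t-1}-2\bigr).\tag{1}$$
We read this with the usual normalization $k\le l$. In [MW2] they proved the upper bound, and equality for $(n,k)=(2^t-1,5)$, $(2^t,5)$ and $(2^t,6)$.

The integral cohomology was known only in special cases, such as $k\le2$ and some cases with $k=3$ [J]. In [MW2] the torsion is shown to be killed by 4, and elements of order 4 are found for $(2^t-1,5)$ and $(2^t,6)$. That paper conjectures that there are none for $k\le4$, and expects them generically for $k\ge5$.

### New results

For $n\ge3$, let $N=2M$ be the power of two with $M<n\le N$, and put
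$$m=N-n,\qquad j=n-M=M-m .$$
Call $J\subseteq\{m,\dots,M-1\}$ *admissible* if $0\le k-2|J|\le m$. For such $J$ put
$$a=|J|,\quad b=k-2a,\quad r=a+b,\quad c=bj+a(M-2k+2a+1)+2\sum_{i\in J}(i-m).$$
Write $[p,q]$ for a graded Jordan block of $w_1$ with basis in degrees $p,\dots,q$. For $n\le2$ we have $A(n,k)=[0,kl]$.

**Theorem A.** *Let $n\geq 3$. Apart from blocks of length $N$, the module $A(n,k)$ has exactly one block for each admissible $J$ and each block $[p,q]$ of $A(m,b)$, namely*
$$[p+c,\ q+c]\quad(r\text{ even}),\qquad[q+c-M+1,\ p+c+M-1]\quad(r\text{ odd}).$$

The blocks of length $N$ are then determined by the Poincaré polynomial of $A(n,k)$, which is a Gaussian binomial coefficient. The mod 2 Poincaré polynomial of $\widetilde G(n,k)$ is the sum of $x^p+x^q$ over all blocks $[p,q]$.

**Theorem B.** *Let $5\le k\le l$.*

- *If $n>16$, then (1) holds unless $n=M+2$ and $k\in\{M/2,\,M/2+1\}$. In those cases $\operatorname{crk}(n,k)=N-3$, one less than (1) predicts.*
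- *If $n\le16$, then $\operatorname{crk}(n,k)=14$, except that $\operatorname{crk}(10,5)=10$ and $\operatorname{crk}(11,5)=\operatorname{crk}(12,6)=13$.*

For the integral cohomology we define two multisets. The first, $\operatorname{Lab}(n,k)$, consists of *labels* $(d,\varepsilon,\beta,\sigma)$ with degree $d\in\mathbb Z$, $\varepsilon\in\mathbb Z/2$ and $\beta,\sigma\in\{-1,0,1\}$. The second, $Q(n,k)$, consists of integers.

In the following *initial cases*, $Q$ is empty and the labels are as listed.

- For $n\le2$ and $k$ even: $(0,0,0,0)$ and $(0,1,0,0)$.
- For $n=k=1$: $(0,1,1,0)$ and $(0,0,-1,0)$.
- For $n\ge2$ a power of two and $k$ odd: $(4|\lambda|,1,1,-1)$ and $(4|\lambda|+n-1,1,-1,1)$, for each partition $\lambda$ in a $\frac{k-1}2\times\frac{l-1}2$ box.

In all other cases, take an admissible $J$ and a label $(d',\varepsilon,\beta,\sigma')\in\operatorname{Lab}(m,b)$, and put
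$$s=\beta-\sum_{i\in J}(-1)^{i+\varepsilon},\qquad d=d'+c+s(M-1).$$
This pair contributes the label $(d,\varepsilon+m,-\beta,\sigma)$, where $\sigma=\operatorname{sgn}s$ if $s\ne0$, and $\sigma=\sigma'$ if $s=0$.

If $s\ne0$, the pair also contributes to $Q(n,k)$ the integers
$$d-q(N-2)\ \ (s>0),\qquad d+1+q(N-2)\ \ (s<0),\qquad 1\le q\le\nu .$$
Here $\nu=\lfloor|s|/2\rfloor$ if $\sigma'=\operatorname{sgn}s$, and $\nu=\lfloor(|s|-1)/2\rfloor$ otherwise. Finally, $Q(n,k)$ *inherits* a copy of $Q(m,b)+c$ for each admissible $J$ with $r$ even.

**Theorem C.** *For all $n,k,i$,*
$$H^i(\widetilde G(n,k);\mathbb Z)\cong\mathbb Z^{f_i}\oplus(\mathbb Z/4)^{g_i}\oplus(\mathbb Z/2)^{g_i'} .$$
*Here $f_i$ is the number of labels of degree $i$, and $g_i$ is the multiplicity of $i$ in $Q(n,k)$. The $g_i'$ are determined by Theorem A, by $g'_0=0$, and by*
$$\dim H^i(\widetilde G(n,k);\mathbb F)=f_i+g_i+g_i'+g_{i+1}+g_{i+1}' .$$

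**Theorem D.** *The group $H^*(\widetilde G(n,k);\mathbb Z)$ has no element of order 4 if and only if one of the following holds:*

1. *$\min(k,l)\le4$;*
2. *$n$ is a power of two and $k$ is odd;*
3. *$n-1$ is a power of two and $\min(k,l)=5$.*

We do not determine the ring structure.

### Method

Brazelton and Wendt [BW] treat a space of oriented bundles as the complement of the zero section of a line bundle over infinite Grassmannians. In Witt theory the Euler class vanishes, so the answer is the sum of the untwisted and twisted cohomology of the base. Both are free. The torsion is therefore detected by mod 2 Bocksteins, and a fibre product glues the pieces together.

Lemma 2 gives a similar description for $\widetilde G(n,k)$, using $\mathrm{GW}(\mathbb R)=\mathbb Z[C_2]=\mathbb Z\times_{\mathbb F}\mathbb Z$. The new difficulty is that $w_1$ has a kernel on a finite Grassmannian. We control it with a Koszul algebra that relates $n$ to $N-n$.

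Theorem A is a graded nilpotent analogue of a formula of Himstedt and Symonds for cyclic 2-groups [HS], whose proof also uses Koszul complexes. The ungraded case $k=2$ of Theorem A is due to Korhonen [Ko].

## 2. Reduction to linear algebra

A *module* will mean a finite-dimensional graded $\mathbb F$-vector space with operators $E_0,E_1$ of degree one and square zero. Put $D=E_0+E_1$. Then $DE_\varepsilon=E_{\varepsilon+1}D$, so $D^2$ is central. For a module $X$ define
$$H_\varepsilon(X)=\ker E_\varepsilon/\operatorname{im}E_\varepsilon,\qquad\mathcal H(X)=H_0(X)\oplus H_1(X),$$
$$\mathcal L(X)=\{([x],[x]):E_0x=E_1x=0\},\qquad Y(X)=\frac{\operatorname{im}E_0\cap\operatorname{im}E_1}{E_0(\ker D)} .$$
These constructions are symmetric in $E_0$ and $E_1$.

Let $V_n$ have basis $v_0,\dots,v_{n-1}$ with $\deg v_i=i$, and put $v_i=0$ for $i\ge n$. Let $E_\varepsilon v_i=v_{i+1}$ if $i\equiv\varepsilon \pmod 2$, and $E_\varepsilon v_i=0$ otherwise. Extend these operators to exterior and symmetric algebras as derivations. In characteristic two the square of a derivation is a derivation. Hence $E_\varepsilon^2=0$, and $D^{2^t}$ is the derivation $v_i\mapsto v_{i+2^t}$.

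**Lemma 1.** *There is an isomorphism $A(n,k)\cong\Lambda^kV_n$, raising degrees by $\binom k2$, which takes $w_1$ to $D$ and $\{\mathrm{Sq}^1,\mathrm{Sq}^1+w_1\}$ to $\{E_0,E_1\}$.*

*Proof.* The ring $A(n,k)$ is the ring of symmetric polynomials in $x_1,\dots,x_k$ modulo the Schur polynomials $s_\lambda$ with $\lambda_1>l$. Multiplication by $\Pi=\prod_{i<i'}(x_i+x_{i'})$ sends $s_\lambda$ to the alternant corresponding to $v_{\lambda_1+k-1}\cdots v_{\lambda_k}$. On alternants, $w_1=\sum x_i$ acts as $D$ and $\mathrm{Sq}^1=\sum x_i^2\,\partial/\partial x_i$ acts as $E_1$. Finally, $\mathrm{Sq}^1\Pi=(k-1)w_1\Pi$. ∎

We use the following known theorem: all torsion in the cohomology of $G(n,k)$, with constant or twisted integer coefficients, is killed by 2. See [E] and, for both coefficient systems, [HMW, Theorem 1.3]. The next lemma is close to the 4-torsion criterion of [MW2].

**Lemma 2.** *Let $A=A(n,k)$. The rank of $H^i(\widetilde G(n,k);\mathbb Z)$ is $\dim\mathcal H(A)^i$. Its torsion is killed by 4 and has exactly $\dim Y(A)^i$ summands $\mathbb Z/4$.*

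*Proof.* Lift the Schubert cells to $\widetilde G(n,k)$. The cochains are free over $\mathbb Z[C_2]=\mathbb Z\times_{\mathbb F}\mathbb Z$. They therefore form the fibre product $C^{(0)}\times_AC^{(1)}$ of the constant and twisted cochain complexes of $G(n,k)$.

The mod 2 differential vanishes. With suitable numbering, the differential of $C^{(\varepsilon)}$ is thus $2\widetilde E_\varepsilon$, where $\widetilde E_\varepsilon$ reduces to the Bockstein $E_\varepsilon$. The quoted theorem says that $\operatorname{im}\widetilde E_\varepsilon$ is a saturated sublattice. This gives the statement on ranks, and identifies the torsion subgroup with
$$\frac{\{(x_0,x_1)\in\operatorname{im}\widetilde E_0\times\operatorname{im}\widetilde E_1:\ \bar x_0=\bar x_1\}}{\{(2\widetilde E_0y_0,\,2\widetilde E_1y_1):\ \bar y_0=\bar y_1\}} .$$
This group is killed by 4, and $(x_0,x_1)\mapsto\bar x_0$ maps it onto $Y(A)$.

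The class of $(x_0,x_1)$ is killed by 2 exactly when $x_\varepsilon=\widetilde E_\varepsilon y_\varepsilon$ for some $y_0,y_1$ with $\bar y_0=\bar y_1$. By saturation, this is equivalent to $\bar x_0\in E_0(\ker D)$. ∎

## 3. A Koszul algebra and the proof of Theorem A

Let $n\geq3$ and $\delta=D^M$. Let $V$ be a copy of the submodule $\langle v_m,\dots,v_{N-1}\rangle$ of $V_N$, with basis written $e_m,\dots,e_{N-1}$. It is $V_n$ with indices shifted by $m$. Define
$$\mathcal K=\mathbb F[v_0,\dots,v_{N-1}]\otimes\Lambda V\otimes\Lambda(u_0,\dots,u_{M-1}),$$
with the derivation $\partial v_i=0$, $\partial e_i=v_i$, $\partial u_i=v_i^2$.

The generators $v_i,e_i,u_i$ have weights $1,1,2$, internal degrees $i,i,2i$, and cochain degrees $0,-1,-1$. Put $E_\varepsilon u_i=0$. Derivations kill squares, so $E_\varepsilon$ commutes with $\partial$. Each weight component of $\mathcal K$ is a bounded complex of modules with $D^N=0$.

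There are two algebra maps, compatible with all operators, whose targets have zero differential:
$$\Lambda V\xleftarrow{\ \pi\ }\mathcal K\xrightarrow{\ \rho\ }B:=\Lambda V_m\otimes\Lambda(u_m,\dots,u_{M-1}).$$
The map $\pi$ kills all $v_i$ and $u_i$. The map $\rho$ kills all $e_i$ and $v_i^2$, the $v_i$ with $i\ge m$, and the $u_i$ with $i<m$.

**Lemma 3.** *The map $\rho$ is a quasi-isomorphism. The map $\pi$ is a quasi-isomorphism followed by a surjection whose kernel is termwise free over $R=\mathbb F[D]/(D^N)$.*

*Proof.* The complex $\mathcal K$ is the Koszul complex of the regular sequence $v_0^2,\dots,v_{m-1}^2,v_m,\dots,v_{N-1}$, tensored with the exterior algebra on the cycles $u_i+e_iv_i$ for $m\le i<M$. This proves the first claim.

Put $T=\mathbb F[v_0,\dots,v_{N-1}]/(v_0^2,\dots,v_{M-1}^2)$. Killing the $u_i$ gives a quasi-isomorphism $\mathcal K\to T\otimes\Lambda V$. The further map to $\Lambda V$ has kernel $T_+\otimes\Lambda V$, where $T_+$ is the part of positive weight.

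Now $T=\bigotimes_{i<M}\mathbb F[v_i,v_{M+i}]/(v_i^2)$ with $\delta v_i=v_{M+i}$. By the Künneth formula, $\delta$ is exact on $T_+$ and on $T_+\otimes\Lambda V$. The only Jordan block on which $D^M$ is exact has length $N$. ∎

*Proof of Theorem A.* The bounded derived category of finite graded $R$-modules, modulo bounded complexes of free modules, is the stable module category [R]. The shift $[-1]$ corresponds to the syzygy $\Omega$, and $\Omega[p,q]=[q+1,p+N-1]$.

Put $u_J=\prod_{i\in J}u_i$. In weight $k$, the module $\Lambda^kV$ has cochain degree $-k$, while $\Lambda^bV_m\cdot u_J$ has cochain degree $-a$. Lemma 3 therefore gives, up to free summands,
$$\Lambda^kV\cong\bigoplus_{J\text{ admissible}}\Omega^{r}(\Lambda^bV_m\cdot u_J).$$
Converting internal degrees to cohomological degrees yields the theorem, because
$$c=\tbinom b2-\tbinom k2-km+2\sum_{i\in J}i+rM. \tag{2}$$
∎

## 4. The characteristic rank

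Put $a'=j-a$ and $b'=m-b$. Then $k=2a+b$, $l=2a'+b'$ and $M=a+a'+b+b'$. For fixed $a$, the least value of $c$ is
$$c_a=aa'+ab'+a'b=M-1+(a-1)(a'-1)+(a-1)b'+(a'-1)b .$$
Since $w_1^N=0$, Theorem A gives
$$\kappa(n,k)=\min\bigl(N-1,\ \min_aU_a\bigr),\qquad U_a=\begin{cases}c_a+M-1&r\text{ odd},\\ c_a+\kappa(m,b)&r\text{ even}.\end{cases}\tag3$$
Here $a$ runs over the sizes of admissible sets.

Write $\kappa'=\kappa(m,b)=\kappa(m,b')$, and note that $\kappa'\le M-1$. We need two more facts.

**(i)** If $b\ge1$ then $\kappa'\ge b'$, and symmetrically. Indeed, $A(m,b)$ agrees with $\mathbb F[w_1,\dots,w_b]$ through degree $b'$.

**(ii)** If $M\ge16$ and $M-4\le m<M$, then $\kappa(m,3)=M-4$. Indeed, apply (3) to $(m,3)$ and use $\kappa(p,1)=p-1$. The term $U_1$ is $M-4$, and $U_0$, if present, is larger.

*Proof of Theorem B.* We assume only $k,l\ge5$, so that the argument is symmetric in $k$ and $l$. The formulas for $c_a$ give:

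- $c_0=jk$ and $c_j=jl$;
- $c_a=M-1$ if $a=a'=1$;
- $c_a\ge M$ for all other $a$.

**The case $M=8$.** Terms with $r$ odd are at least 15, since $a=a'=1$ forces $k=l=5$ and $r=4$. If $r$ is even, then $a+b$ and $a'+b'$ are even, at least 3, and sum to 8. So $b=8-k$, $b'=8-l$ and $U_a=16-bb'+\kappa'$.

This equals 16 if $\min(b,b')\le1$. By (3), $\kappa(4,2)=2$ and $\kappa(5,2)=\kappa(6,3)=4$. These values give the stated exceptions.

**The case $M\ge16$.** We must show $\kappa(n,k)=M-1+\tau$, where
$$\tau=\min(M,jk,jl)\quad(j\ne2),\qquad\tau=\min(M-1,2k,2l)\quad(j=2).$$
If $jk<M$, then $k\le m$, so $U_0$ occurs and is at most $jk+M-1$. The same holds for $l$. If $j=2$, then $U_1\le2M-2$. This proves the upper bound.

For the lower bound, the terms with $r$ odd are large enough because $c_a\ge\tau$. So let $r$ be even, and assume by symmetry that $a\le a'$. Then $a'+b'$ is also even. By induction on $n$ we may use the following consequence of the theorem.

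**(iii)** If $b,b'\ge5$, then $\kappa'\ge m-1$. If moreover $j<M/5$, then $\kappa'=M-1$.

*Case $a=0$.* Here $U_0=jk+\kappa'$, $b=k\ge6$, $l=2j+b'$ and $M=j+k+b'$.

Suppose $b'\ge5$. If $j(k-1)\ge M$, then (iii) gives $U_0\ge2M-1$. Otherwise $j<M/5$, and (iii) gives $U_0=jk+M-1$.

Suppose $b'\le4$, and use (i).

- If $j=1$, then $b'=3$ and $l=5$. So $U_0\ge2k=2M-8\ge M-1+l$.
- If $j=2$, then $b'\in\{2,4\}$. So $U_0\ge3k\ge3M-18\ge2M-2$.
- If $j\ge3$, then $U_0-(2M-1)=(j-2)(k-2)+\kappa'-2b'-3$. This is nonnegative, because $(j-2)(k-2)\ge j+k-5\ge7$, and $\kappa'\ge6$ when $b'>0$.

*Case $a=1$.* Here $b=k-2\ge3$ is odd, $l=2j-2+b'$ and $M=j+b+b'$. We need $S:=(j-2)b+\kappa'\ge\tau$.

- Let $b,b'\ge5$. By (iii), $S=M-1$ if $j=2$, and $S\ge M+4j-11\geq M$ if $j\ge3$.
- Let $b=3$, so $k=5$. If $j\ge5$, then (i) gives $S\ge M+2j-9$. If $j\le4$, then (ii) gives $S=M+3j-10\ge\min(M,5j)$.
- Let $b\ge5$, $b'\le4$ and $j=2$. Then $b'=3$, which is symmetric to the previous case.
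- Let $b\ge5$ and $b'=0$. Then $j\ge5$, so $S\geq(j-2)b\ge j+b=M$.
- Let $b\ge5$, $1\le b'\le4$ and $j\ge3$. By (i), $S-M\ge(j-2)b-j-4$. This is nonnegative for $j\ge4$. It is also nonnegative for $j=3$, where $b\ge9$.

*Case $a\ge2$.* With $\alpha=a-2$ and $\alpha'=a'-2$,
$$U_a-(2M-1)=\alpha\alpha'+\alpha b'+\alpha'b+\kappa'-3 .$$
Both $\alpha+b$ and $\alpha'+b'$ are positive and even. If $bb'=0$, the first three terms sum to $(\alpha+b)(\alpha'+b')\ge4$. Otherwise (i) shows that the first four sum to at least $\alpha+\alpha'+\max(b,b')\ge(M-4)/2\geq 6$. ∎

The failure of (1) can also be seen directly. For $n=M+2$, the element $v_0v_2v_3\cdots v_{k-1}v_M$ has cohomological degree $M-1$ and is killed by $w_1^M$. Hence $\kappa(n,k)\le N-2$. The first counterexamples are $\widetilde G(18,8)$ and $\widetilde G(18,9)$.

## 5. Integral cohomology

By the Künneth formula, $H_\varepsilon(\Lambda V_n)$ is an exterior algebra. For $n\geq1$ its generators are:

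- the *dominoes* $v_iv_{i+1}$ with $i\equiv\varepsilon$ and $i\le n-2$;
- the *first* generator $v_0$, if $\varepsilon=1$;
- the *last* generator $v_{n-1}$, if $\varepsilon\equiv n-1$.

Give these generators $\beta=0$, $1$ and $-1$ respectively, and extend $\beta$ additively to monomials. This splits $\mathcal H(A(n,k))$ into summands $\mathcal H_{\varepsilon,\beta}$.

Theorem C follows from Lemma 2, the universal coefficient theorem, and the next proposition.

**Proposition 4.** *Let $A=A(n,k)$.*

1. *$\mathcal H(A)$ has a basis indexed by $\operatorname{Lab}(n,k)$. The vector with label $(d,\varepsilon,\beta,\sigma)$ has degree $d$ and lies in $\mathcal H_{\varepsilon,\beta}$.*
2. *The labels with $\sigma=0$ are matched in pairs $(d,\varepsilon,\beta,0)$, $(d,\varepsilon+1,-\beta,0)$. The space $\mathcal L(A)$ is spanned by the basis vectors with $\sigma=1$ and the sums of matched pairs.*
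3. *The degrees of a homogeneous basis of $Y(A)$ form $Q(n,k)$.*

For $n\le2$ this is immediate, since $A$ is $\mathbb F$ or $V_2$. We now assume $n\ge3$ and use induction on $n$.

### 5.1. An auxiliary complex

Let $P=\mathbb F[w,\zeta]$. For a bounded complex of modules $(X,\partial)$ with $D^N=0$, let $\mathcal C(X)=(X\otimes P)^2$, with differential
$$\nabla(x,y)=(\partial x+wE_0x+\zeta D^{N-1}y,\ \ \partial y+Dx+wE_1y).$$
We use two gradings, each raised by one by $\nabla$.

- The *level* on $X$ is the cochain degree. The variables $w,\zeta$ have levels $1,2$, and the second coordinate carries an extra $+1$. Superscripts in this section denote levels.
- The *degree* on $X$ is internal degree plus cochain degree. The variables $w,\zeta$ have degrees $0$ and $2-N$.

Adjoin $z$ with $z^2=\zeta$, and put
$$\bar\varphi(x,y)=(x,x+wy),\qquad\Psi(x,y)=(D^{M-1}y,0),\qquad\varphi=\bar\varphi\circ(1+z\Psi).$$
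Since $M$ is even, $D^{M-1}E_1=E_0D^{M-1}$. Substitution then shows that $\varphi$ is a natural chain map
$$\mathcal C(X)\otimes_P\mathbb F[w,z]\longrightarrow\bigoplus_\varepsilon\bigl(X[w,z],\ \partial+wE_\varepsilon+z\delta\bigr).\tag4$$
It becomes an isomorphism after inverting $w$.

For a module $X$ in level 0, put $\bar{\mathcal C}(X)=\mathcal C(X)/\zeta$.

**Lemma 5.** *The map $\bar\varphi$ identifies $H(\bar{\mathcal C}(X))$ modulo $w$-torsion with $\mathcal L(X)\oplus w\mathcal H(X)[w]$. The torsion is a sum of copies of $\mathbb F[w]/(w)$ and $\mathbb F[w]/(w^2)$. The latter are generated in level 0, and their generators correspond to a basis of $Y(X)$.*

*Proof.* The map $\bar\varphi$ is bijective on cochains of level at least 1. The cycles of level 0 are $\ker E_0\cap\ker E_1$. This gives the first claim, and shows that the torsion lies in levels 0 and 1. The torsion in level 0 is $\operatorname{im}E_0\cap\operatorname{im}E_1$. Finally, $(wx,0)$ is a boundary exactly when $x\in E_0(\ker D)$. ∎

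Write $\Gamma=H(\mathcal C(A))$, and use subscripts for localizations. Let $\widehat\Gamma$ be the total cohomology of the Čech complex
$$\mathcal C(A)_w\oplus\mathcal C(A)_\zeta\to\mathcal C(A)_{w\zeta}.$$
This follows the Čech description of Tate cohomology in [G].

**Lemma 6.** *The space $\mathcal L(A)$ is the image of $\widehat\Gamma^0\to\Gamma_w^0\to\mathcal H(A)$, where the second map is reduction modulo $\zeta$. There is a degree-preserving isomorphism $Y(A)\cong w\zeta\,\widehat\Gamma^{-2}$.*

*Proof.* Put $I=P_{w\zeta}/(P_w+P_\zeta)$, with basis $w^{-p}\zeta^{-q}$ for $p,q\ge1$. The cone of the map from $\mathcal C(A)$ to its Čech complex is quasi-isomorphic to $(\mathcal C(A)\otimes_PI)[-1]$. This complex lies in levels at most $-1$. So $\Gamma^0\to\widehat\Gamma^0$ is onto, which gives the first claim, and $\Gamma^1\cong\widehat\Gamma^1$.

As in Lemma 5, $Y(A)\cong w\cdot\ker(\Gamma^0\to\mathcal H(A))$. Multiplication by $\zeta$ is injective on the Čech complex, with cokernel $\bar{\mathcal C}(A)_w$. Hence the kernel of $\widehat\Gamma^0\to\mathcal H(A)$ is $\zeta\widehat\Gamma^{-2}$. ∎

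### 5.2. Inverting $\zeta$

Take the weight $k$ parts of $\Lambda V\leftarrow\mathcal K\to B$. Shift their gradings so that $\Lambda^kV=A$ has level 0 and its cohomological degree. By (2), if $\mu'\in A(m,b)$ has degree $d'$, then $\mu'u_J$ has level $r$ and degree $d'+c-r(M-1)$.

The functor $\mathcal C$ preserves quasi-isomorphisms. To see this, filter by level minus cochain degree.

If $X$ is termwise $R$-free, then $\mathcal C(X)_\zeta/w$ is acyclic, because $D$ and $D^{N-1}$ form an exact periodic sequence on a free module. In each degree, $\mathcal C(X)_\zeta$ is finitely generated over $\mathbb F[w]$. By the graded Nakayama lemma, $\mathcal C(X)_\zeta$ is acyclic.

Since $D^{N-1}=0$ on $B$, Lemma 3 gives
$$\Gamma_\zeta\cong\bigoplus_JH\bigl(\bar{\mathcal C}(A(m,b))\bigr)u_J\,[\zeta^{\pm1}].\tag5$$
Using $\bar\varphi$, we identify $\Gamma_{w\zeta}$ with $\mathcal H(B_k)[w^{\pm1},\zeta^{\pm1}]$, where $B_k$ is the weight $k$ part of $B$.

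### 5.3. Inverting $w$

In this subsection we compute with (4) and set $w=1$. Powers of $w$ are recovered from the level. Put $\Delta=E_\varepsilon+z\delta$, a derivation of square zero.

**The initial case $n=N$, $k$ odd.** Here $H_0(A)=0$. The space $H_1(A)$ has basis $v_0\omega$, $v_{N-1}\omega$, where $\omega$ is a product of $(k-1)/2$ dominoes. These vectors have the degrees listed in Section 1.

Take $\varepsilon=1$. Lift each domino to the cycle $v_i\Delta v_i$, and hence each $\omega$ to a cycle $\tilde\omega$. We have
$$\Delta\bigl((v_0+zv_{M-1})\tilde\omega\bigr)=\zeta v_{N-1}\tilde\omega .$$
The elements $(v_0+zv_{M-1})\tilde\omega$ and $v_{N-1}\tilde\omega$ span a subcomplex of $A[z]$. Its inclusion is a quasi-isomorphism modulo $z$, hence a quasi-isomorphism.

Thus $\zeta\Gamma_w=0$, and the image of $\Gamma_w^0$ in $\mathcal H(A)$ is spanned by the $v_{N-1}\omega$. There is no admissible $J$, so $\Gamma_\zeta=0$ and $\widehat\Gamma=\Gamma_w$. Lemma 6 proves the proposition in this case.

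From now on, $(n,k)$ is not an initial case. On the summand $\mathcal H_{\varepsilon,\beta}(A(m,b))u_J$ of $\mathcal H(B_k)$, define $s$ as in Section 1 and put $h=(r+s)/2$.

**Lemma 7.** *The module $\Gamma_w$ embeds in $\Gamma_{w\zeta}$ as the $\mathbb F[w^{\pm1},\zeta]$-span $L$ of the elements $\zeta^{-h}\mu$, where $\mu$ runs over these summands. Reducing $w^s\zeta^{-h}\mu$ modulo $\zeta$ defines an isomorphism $\theta:\mathcal H(B_k)\to\mathcal H(A)$. It sends the summand of type $(\varepsilon,\beta)$ into $\mathcal H_{\varepsilon+m,-\beta}(A)$.*

*Proof.* For $m\le i<N$, the element $Z_i=e_iv_i+e_i\Delta e_i$ of $\mathcal K[z]$ satisfies $(\partial+\Delta)Z_i=v_i^2$.

For each generator $\mu$ of $H_\varepsilon(B)$, the table gives a $(\partial+\Delta)$-cycle whose image under $\rho$ is $\mu$. Its image under $\pi$ is homologous to $\zeta^h$ times a cycle that reduces to $\theta(\mu)$ modulo $z$.

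| $\mu$ | cycle | $h$ | $\theta(\mu)$ |
|---|---|---|---|
| $u_i$, $i\equiv\varepsilon$ | $u_i+Z_i$ | 0 | $e_ie_{i+1}$ |
| $u_i$, $i\not\equiv\varepsilon$ | $u_i+Z_i$ | 1 | $e_{M+i-1}e_{M+i}+e_ie_{N+i-1}$ |
| domino $v_iv_{i+1}$ | $v_i\Delta v_i+u_{i+1}+\zeta Z_{M+i}$ | 1 | $e_{M+i}e_{M+i+1}$ |
| first, $v_0$ | $v_0+zv_{M-1}+\zeta e_{N-1}$ | 1 | $e_{N-1}$ |
| last, $v_{m-1}$ | $v_{m-1}+e_m+ze_{M+m-1}$ | 0 | $e_m$ |

Only the second row requires a boundary. There the image under $\pi$ is $ze_ie_{M+i}$, and we add $z\Delta(e_ie_{M+i-1})$. Note that $e_{N+i-1}=0$ unless $i=0$.

If $m>0$, the last column lists each generator of $H_\varepsilon(\Lambda V)$ exactly once. If $m=0$, then $k$ is even, and the last column is a set of exterior generators for the even-weight part. In either case, taking products extends $\theta$ to an isomorphism in weight $k$.

This isomorphism exchanges first and last generators. Reindexing $V$ as $V_n$ replaces $\varepsilon$ by $\varepsilon+m$. The entries $h$ of the factors of a monomial sum to $(r+s)/2$.

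The product cycles lift a basis of $H_\varepsilon(A)$. By the long exact sequence for multiplication by $z$ and the graded Nakayama lemma, they form a free $\mathbb F[z]$-basis of $H(A[z],\Delta)$. After inverting $z$ they correspond to the $\zeta^{-h}\mu$. In particular, $\Gamma_w$ has no $\zeta$-torsion.

It remains to pass from $\varphi$ to $\bar\varphi$. On $B$ we have $\delta=0$, so $\bar\varphi$ and $\Psi$ are chain maps defined over $P$. We have shown that
$$(1+z\Psi)(\Gamma_w\oplus z\Gamma_w)=L\oplus zL .$$
Comparing even and odd parts in $z$ gives $\Gamma_w\subseteq L$ and $\Psi\Gamma_w\subseteq L$. Since $1+z\Psi$ is an involution, the same argument gives $L\subseteq\Gamma_w$. Hence $\Gamma_w=L$, and $1+z\Psi$ induces the identity modulo $z$. This proves the statement about reduction. ∎

### 5.4. Gluing

Take the basis vectors $\mu=\mu'u_J$ of $\mathcal H(B_k)$ supplied by induction. Define $\mu^*$ and $\eta\in\{0,1\}$ as follows.

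- If $\sigma'=1$, put $\mu^*=\mu$ and $\eta=0$.
- If $\sigma'=-1$, put $\mu^*=\mu$ and $\eta=1$.
- A matched pair $\mu_1,\mu_2$ with the same $J$ has opposite values of $s$. Order it so that $s_1\le0\le s_2$. Put $\mu_1^*=\mu_1+\mu_2$ with $\eta=0$, and $\mu_2^*=\mu_2$ with $\eta=1$.

The element $y_\mu=w^\eta\zeta^{-h}\mu^*$ is homogeneous. Its level is $\gamma=\eta-s$, and its degree is $d=d'+c+s(M-1)$.

By (5), Lemma 5 and induction, the $y_\mu$ form a basis of $\Gamma_\zeta$ modulo torsion. By Lemma 7 they also form a basis of $\Gamma_w$, because $h_1\le h_2$ in each matched pair.

The map $\Gamma_w\oplus\Gamma_\zeta\to\Gamma_{w\zeta}$ therefore has kernel $\operatorname{Tors}\Gamma_\zeta\oplus\bigoplus Py_\mu$ and cokernel $\bigoplus Iy_\mu$. The module $I$ is a shift of the graded dual of $P$, so it is injective as a bigraded module. Hence the Mayer–Vietoris sequence splits:
$$\widehat\Gamma\cong\operatorname{Tors}\Gamma_\zeta\ \oplus\ \bigoplus_\mu Py_\mu\ \oplus\ \bigoplus_\mu Iy'_\mu .$$
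Here $y'_\mu$ has level $\gamma+1$ and degree $d+1$.

We now read off $Y(A)\cong w\zeta\widehat\Gamma^{-2}$, which lies in level 1.

- A torsion summand $(\mathbb F[w]/w^2)[\zeta^{\pm1}]$ is generated in level $r$. It contributes exactly when $r$ is even. Together these summands give the inherited sets $Q(m,b)+c$. Summands killed by $w$ contribute nothing.
- The summand $Py_\mu$ contributes the elements $w^p\zeta^qy_\mu$ of level 1 with $p,q\ge1$. Their degrees are $d-q(N-2)$ for $1\le q\le-\gamma/2$.
- The summand $Iy'_\mu$ contributes all elements $w^{-p}\zeta^{-q}y'_\mu$ of level 1. Their degrees are $d+1+q(N-2)$ for $1\le q\le(\gamma-1)/2$.

Substituting $\gamma=\eta-s$ gives exactly the definition of $Q(n,k)$. This proves part 3.

The vectors $\theta(\mu)$ form the basis required in part 1. By Lemma 6, $\mathcal L(A)$ is spanned by the reductions of the $w^{-\gamma}y_\mu$ with $\gamma\le0$. These reductions are:

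- the $\theta(\mu)$ with $s>0$;
- the $\theta(\mu)$ with $s=0$ and $\sigma'=1$;
- the sums $\theta(\mu_1)+\theta(\mu_2)$ for matched pairs with $s=0$.

This is part 2. Proposition 4 and Theorem C follow. ∎

## 6. Proof of Theorem D

We use $\widetilde G(n,k)\cong\widetilde G(n,l)$ and induction on $n$. A pair consisting of an admissible $J$ and a label contributes to $Q$ exactly when $|s|\ge3$ or $s=2\sigma'\ne0$. Proposition 4 gives the following facts.

- A label of $(m,b)$ has $\beta=0$ if $b$ is even, and $\beta=\pm1$ if $b$ is odd.
- A label of degree less than $\kappa(m,b)$ has $\sigma=-1$.
- The labels of $(m,0)$ have $\sigma=0$, and those of $(m,1)$ have $\sigma\ne\beta$.

**Absence of elements of order 4.** If $k\le4$, nothing is inherited. Moreover $|s|\le2$, with equality only for $(a,b)=(2,0)$ or $(1,1)$. In both cases $s\ne2\sigma'$.

Case 2 of the theorem is an initial case.

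In case 3, take $k=5$ and $j=1$. If $a=0$, then $r$ is odd and $|s|=1$. If $a=1$, then $Q(m,3)$ is empty, $J=\{M-1\}$, and $(\varepsilon,\beta)$ is $(1,1)$ or $(0,-1)$. So $s=0$.

**Existence in the remaining cases.** Now $k,l\ge5$. The sizes of admissible sets are the $a\in[0,j]$ with $j-\lfloor l/2\rfloor\le a\le\lfloor k/2\rfloor$. Put $\Sigma_J=\sum_{i\in J}(-1)^i$.

*Both $k$ and $l$ are even.* Then $j$ is even.

- If $j\ge6$, choose an admissible size $3\le a\le j-3$ and a set $J$ with $|\Sigma_J|\ge3$.
- If $j=4$, take $a=2$. The degree zero label has $\sigma'=-1$, and we can choose $J$ with $s=-2$.
- If $j=2$, then $n\ge18$, so we may assume $l\ge10$. The choice $a=0$ inherits a nonempty set from $(b,b')=(k,l-4)$.

*Both $k$ and $l$ are odd.* Then $j$ is even and $m\ge2$.

- If $j\ge4$, choose an admissible size $2\le a\le j-2$, a set $J$ with $\Sigma_J\ge2$, and a label with $(\varepsilon,\beta)=(1,1)$. Then $s\ge3$.
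- If $j=2$ and $k,l\ge7$, the choice $a=1$ inherits a nonempty set, since $m=M-2$ is not a power of two.
- If $j=2$ and $k=5$, consider first the recursion for $(M-2,3)$. The label $(0,1,1,-1)$ of $(2,1)$ and the set $\{3\}$ produce a label with $(\varepsilon,\beta,\sigma)=(1,-1,-1)$. Together with $J=\{M-1\}$, this label gives $s=-2=2\sigma'$.

*The integer $n$ is odd.* Take $k$ even and $l$ odd. Then $j$ and $m$ are odd.

- If $j\ge5$, choose an admissible size $3\le a\le j-2$ and a set $J$ with $\Sigma_J\le-3$.
- If $j=3$, take $J=\{m,m+2\}$, so $b\ge2$ and $b'\ge3$. The class $v_1v_2\cdots v_b$ shows that $(m,b)$ has a label of degree $b$ with $\varepsilon=1$. For this label $s=-2$. We have $\kappa(m,b)>b$ by (i), (ii) and Theorem B, so $\sigma'=-1$.
- If $j=1$, then $l\ge7$. The choice $a=0$ inherits a nonempty set from $(b,b')=(k,l-2)$. ∎

## 7. Examples

The smallest oriented Grassmannian with an element of order 4 is $\widetilde G(10,5)$. Its integral cohomology has the following summands.

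| summand | degrees, with multiplicity |
|---|---|
| $\mathbb Z$ | 0, 4, 8, 8, 9, 12, 13, 16, 17, 17, 21, 25 |
| $\mathbb Z/4$ | 11, 15 |
| $\mathbb Z/2$ | 3, 5, 6, 7, 8, 10, 12, 14, 16, 18, 19, 20, 21, 23 |

The recursion also gives:

| $(n,k)$ | $Q(n,k)$ |
|---|---|
| $(15,5)$ | 15, 19, 23, 28, 32, 36 |
| $(18,5)$ | 27, 31, 31, 35, 35, 39 |
| $(19,5)$ | 31, 32, 35, 36, 39, 40 |
| $(17,7)$ | 25, 29, 33, 38, 42, 46 |

The first row agrees with the computer calculation reported in [MW2, §8]. The other three lists reported there have every degree larger by one. The lists above have the symmetry $i\leftrightarrow kl+1-i$ required by Poincaré duality, which the shifted lists lack.
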